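\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Free}{\mathsf{F}_2}
\newcommand{\bprod}{\mathop{{\prod}^{b}}}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\UBC}{UBC}
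\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\id}{id}

\title[The second page of the Serre spectral sequence]{The second page of the Serre spectral sequence in bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the second page of the Serre spectral sequence in bounded cohomology, constructed by Li, Moraschini, and Raptis, for all Kan fibrations and all seminormed local coefficients. We also characterize the connected bases and fibers for which the classical formula for this page holds with all Banach coefficients. As an application, we disprove a published description of the zeroth column of the Lyndon--Hochschild--Serre spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

The Serre spectral sequence~\cite{Ser} of a fibration $F\to X\to Y$ is useful because its second page is known: it is the cohomology of~$Y$ with local coefficients in the cohomology of~$F$. In bounded cohomology~\cite{Gro}, the identification of the second page is the delicate step. For group extensions it was carried out by Noskov and by Burger and Monod~\cite{Nos,BM,Mon} when the bounded cohomology of the kernel is Hausdorff. Bucher and Monod point out the lack of a usable description in general~\cite[Section~4]{BuM}.

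The closest earlier work is due to Li, Moraschini, and Raptis~\cite{LMR}. For a Kan fibration $f\colon X\to Y$ and a seminormed local coefficient system~$\calA$ on~$X$ over a normed ring~$R$, they construct a first-quadrant spectral sequence $E^{p,q}_r\Rightarrow H^{p+q}_b(X;\calA)$ with canonical maps
\[
\Phi^{p,q}\colon E_2^{p,q}\to H^p_b(Y;\calH^q_b(F;\calA)).
\]
Their main theorem~\cite[Theorem~1.1]{LMR} says that $\Phi^{p,q}$ is an isomorphism in three cases: if $Y$ has finitely many simplices in dimensions $\le p+1$, if $q=0$, or if $Y$ is connected and the fiber satisfies the uniform boundary condition~$\UBC^q$. This leaves out some very basic fibrations. With real coefficients, $\UBC^3$ fails if $\pi_1(F)$ is a non-abelian free group, a hyperbolic surface group, or any other acylindrically hyperbolic group~\cite{Som97,Som98,FFPS}.

Here we identify the second page with no hypothesis. The description uses the size of primitives of coboundaries. In particular, we call a class $[z]\in H^q_b(F;\calA)$ \emph{uniformly invariant} if the translates of~$z$ under the monodromy differ from~$z$ by coboundaries of uniformly bounded cochains (Definition~\ref{def:uniform}).

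\begin{thm}[Section~\ref{sec:page}]\label{thm:main}
Let $f\colon X\to Y$ be a Kan fibration, let $\calA$ be any seminormed local coefficient system on~$X$, and let $q\ge 0$. The fibers and their monodromy up to homotopy determine an exact sequence
\[
0\to \calV^q\to \calW^q\to \calH^q_b(F;\calA)\to 0
\]
of seminormed local coefficient systems on~$Y$ with the following properties.
\begin{enumerate}
\item For every $p\ge0$ there is an isometric isomorphism
\[
E_2^{p,q}\cong H^p\bigl(C_b^\bullet(Y;\calW^q)/C_b^\bullet(Y;\calV^q)\bigr).
\]
In particular, there is a long exact sequence
\[
\cdots\to H^p_b(Y;\calV^q)\to H^p_b(Y;\calW^q)\to E_2^{p,q}\to H^{p+1}_b(Y;\calV^q)\to\cdots.
\]
\item If $\calA$ is Banach (resp.\ dual Banach), then so are $\calV^q$ and $\calW^q$.
\item Let $Y$ be a connected Kan complex. If $\calA$ is Banach, or if $Y$ is aspherical, then we have isomorphisms of $R$-modules
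\[
E_2^{p,q}\cong H^p_b(Y;\calW^q)\qquad\text{for all }p\ge1.
\]
\item If $Y$ is a connected Kan complex, then $\Phi^{0,q}$ maps $E_2^{0,q}$ bijectively onto the module of uniformly invariant classes in $H^q_b(F;\calA)$.
\end{enumerate}
\end{thm}

Exactness refers to the underlying modules; the seminorm of~$\calV^q$ is in general stronger than the one induced from~$\calW^q$. Part~(i) recovers the three known cases (Remark~\ref{rem:recover}). Parts~(iii) and~(iv) describe the entire second page for all group extensions, and for all Serre fibrations over a path-connected base with Banach coefficients.

One would of course prefer $\Phi$ itself to be an isomorphism. This is false, and the next theorem says exactly where it is true. We say that $Y$ has the \emph{comparison property} if $\comp\colon H^*_b(Y;\calU)\to H^*(Y;\calU)$ is bijective in all degrees for every Banach local coefficient system~$\calU$.

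\begin{thm}[Section~\ref{sec:classical}]\label{thm:dichotomy}
Let $Y$ be a connected simplicial set and let $F$ be a connected Kan complex. The following are equivalent:
\begin{enumerate}
\item $\Phi^{p,q}$ is bijective for all $p,q$, all Kan fibrations over~$Y$ with fiber~$F$, and all Banach (resp.\ dual Banach) coefficients;
\item $\Phi^{p,1}$ is bijective for all~$p$, for the projection $Y\times F\to Y$ and all Banach (resp.\ dual Banach) coefficients;
\item $\pi_1(F)$ is finite (resp.\ amenable), or $Y$ has the comparison property.
\end{enumerate}
A connected Kan complex with countable fundamental group has the comparison property if and only if this group is finite and the universal covering is rationally acyclic.
\end{thm}

For a fixed fiber with fixed Banach coefficients, the condition $\UBC^q$ is also necessary for $\Phi^{p,q}$ to be bijective over all connected bases, separately for each $p\ge1$ (Proposition~\ref{prop:sphere}). Moreover, no other construction of the spectral sequence can avoid these failures:

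\begin{thm}[Section~\ref{sec:extensions}]\label{thm:nogo}
Let $\Free$ be the free group of rank two. There is a dual Banach $(\Z\times\Free)$-module~$A$ such that $H^n_b(\Z\times\Free;A)=0$ for all $n\ge0$, whereas $H^p_b(\Z;H^q_b(\Free;A))$ is non-zero precisely for $(p,q)\in\{(0,1),(1,1)\}$. In particular, no spectral sequence with these modules as its second page converges to $H^*_b(\Z\times\Free;A)$.
\end{thm}

For a group extension $1\to\Lambda\to\Gamma\to Q\to1$, the identification $E_2^{0,q}\cong H^q_b(\Lambda;A)^Q$ is stated without a Hausdorff assumption in \cite[Proposition~4.2.2]{BM} and \cite[Proposition~12.2.2]{Mon}. It is observed in \cite[Remark~6.15]{LMR} that the proof appears to have a gap. Theorem~\ref{thm:nogo} shows that the statement is false. It fails for trivial coefficients too, and we determine the quotients for which it survives. A group~$Q$ is \emph{strongly bounded}~\cite{Cor} if every subadditive function $Q\to[0,\infty)$ is bounded. Finite groups and full symmetric groups are strongly bounded~\cite{Ber}; countably infinite groups are not.

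\begin{thm}[Section~\ref{sec:column}]\label{thm:column}
For a group~$Q$, the following are equivalent:
\begin{enumerate}
\item $Q$ is strongly bounded;
\item $\Phi^{0,q}$ is bijective for all~$q$, all Kan fibrations over connected Kan complexes with fundamental group~$Q$, and all seminormed coefficients;
\item $\Phi^{0,3}$ is bijective for the projection $\Free*Q\to Q$ with trivial coefficients~$\R$.
\end{enumerate}
\end{thm}

There are also counterexamples among manifold bundles. For every oriented closed hyperbolic $3$-manifold~$M$ fibering over the circle with fiber~$\Sigma$, some monodromy-invariant classes in $H^3_b(\Sigma;\R)$ do not extend to~$M$ (Theorem~\ref{thm:hyperbolic}). Degree~$3$ is minimal for trivial real coefficients, because $\UBC^q$ then holds for $q\le2$~\cite{MM}. In particular, the familiar low-degree exact sequence with real coefficients is not affected.

Several ideas come from earlier work. B\"uhler~\cite{Buh} treats bounded cohomology groups as formal quotients of Banach spaces, in the spirit of Waelbroeck. When the monodromy acts strictly on cochains, as it can be made to for group extensions, a description by two terms is implicit in that viewpoint. Our construction works when the monodromy acts only up to homotopy, and it makes $\calV^q$ coinduced, so that Theorem~\ref{thm:main}~(iii) follows by dimension shifting. The extension of cochains to free products in Section~\ref{sec:column} is that of~\cite{BBFIPP}. The cocycles in Section~\ref{sec:hyperbolic} are of the kind used in \cite{Som97,FFPS} to produce classes of seminorm zero.

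\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and collects the results that we quote. In Section~\ref{sec:page} we construct $\calV^q$ and $\calW^q$ and prove Theorem~\ref{thm:main}. Section~\ref{sec:classical} contains the proof of Theorem~\ref{thm:dichotomy}. In Section~\ref{sec:applications} we turn to amenable bases, group extensions, and hyperbolic $3$-manifolds, and prove Theorems~\ref{thm:nogo} and~\ref{thm:column}.

\section{Preliminaries on bounded cohomology with local coefficients}\label{sec:prelim}

\subsection{Conventions}
We use the framework of~\cite{LMR}, over a normed ring~$R$ with $|{\pm1}|=1$. A seminormed local coefficient system, or simply a \emph{system}, on a simplicial set is a functor from its fundamental groupoid to seminormed $R$-modules and seminorm non-increasing maps. It is \emph{Banach} if $R=\R$ and its values are Banach spaces, and \emph{dual Banach} if it is the dual of a Banach system. The category~$\calL^*$ has pairs $(X;\calA)$ as objects; a morphism $(X;\calA)\to(X';\calA')$ consists of a map $g\colon X\to X'$ and a natural transformation $\theta\colon g^*\calA'\Rightarrow\calA$. It induces a seminorm non-increasing map of bounded cochain complexes. We write $\bprod$ for the module of bounded families with the supremum seminorm, and $N(G)$ for the nerve of a group~$G$.

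\begin{defi}[Filling seminorm]
For a seminormed cochain complex $C^\bullet$ and $b\in C^q$, we set
\[
\fil(b)\coloneqq\inf\{\|c\|\mid c\in C^{q-1},\ \delta c=b\}\in[0,\infty].
\]
This is a seminorm on the coboundaries and is infinite elsewhere.
\end{defi}

The complex satisfies $\UBC^q$ with constant~$\kappa$ if every coboundary $b\in C^q$ has a primitive of seminorm at most $\kappa\|b\|$. We use the following known facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:htpy} A morphism $(g,\theta)$ in~$\calL^*$ between Kan complexes is a homotopy equivalence if $g$ is a weak equivalence and $\theta$ is invertible. Homotopic morphisms whose target is a Kan complex induce cochain maps that are joined by a cochain homotopy of norm at most~$n$ on $n$-cochains \cite[Proposition~3.1, Corollary~3.3, Lemma~3.4]{LMR}.
\item\label{F:ubc} A complex of Banach spaces satisfies $\UBC^q$ if and only if its $q$-th cohomology is Hausdorff~\cite{MM}. The functor $H^q$ commutes with the bounded product of complexes that have uniformly bounded differentials and satisfy $\UBC^q$ with a common constant \cite[Corollary~2.21, Proposition~2.22]{LMR}.
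\item\label{F:amenable} If $K$ is a connected Kan complex with amenable fundamental group, then $H^i_b(K;\calU)=0$ for all $i\ge1$ and all dual Banach systems~$\calU$ (\cite{Gro}, \cite[Example~6.7]{LMR}).
\end{enumerate}

The next lemma is standard (cf.~\cite{Buh}); we need its uniformity.

\begin{lemma}\label{lem:constant}
Let $K$ be a connected simplicial set with $H^i_b(K;\R)=0$ for all $i\ge1$. There are constants $\kappa_i$ such that, for every Banach space~$U$ and every $i\ge1$, each cocycle $z\in C^i_b(K;U)$ has a primitive of norm at most $\kappa_i\|z\|$.
\end{lemma}
\begin{proof}
The complex $\cdots\to\ell^1(K_1)\to\ell^1(K_0)\to\R\to0$ has an exact dual, so it is exact by the closed range theorem. A bounded operator defined on an $\ell^1$-space lifts through every surjection of Banach spaces. The usual induction therefore gives a contracting homotopy by bounded operators. Since $C^i_b(K;U)$ is the space of bounded operators $\ell^1(K_i)\to U$, precomposition with this homotopy gives the primitives.
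\end{proof}

\begin{cor}\label{cor:finite}
If $K$ is a connected Kan complex with finite fundamental group, then $H^i_b(K;\calU)=0$ for all $i\ge1$ and all Banach systems~$\calU$.
\end{cor}
\begin{proof}
Apply \ref{F:amenable} and Lemma~\ref{lem:constant} to the universal covering, and average primitives over the deck transformations.
\end{proof}

\subsection{The first page}
Let $f\colon X\to Y$ be a Kan fibration and let $\calA$ be a system on~$X$. For $\tau\in Y_p$, let $F_\tau$ be the fiber of $X^{\Delta^p}\to Y^{\Delta^p}$ over~$\tau$, and let $\calA_\tau$ be the pullback of~$\calA$ along the evaluation $\iota_\tau\colon F_\tau\to X$ at the initial vertex. (Any other vertex gives a canonically isomorphic system.) Put $C_\tau^\bullet\coloneqq C_b^\bullet(F_\tau;\calA_\tau)$. Each $F_\tau$ is a Kan complex, and $\tau\mapsto(F_\tau;\calA_\tau)$ is a contravariant functor on the simplex category $\Delta{\downarrow}Y$ which sends all morphisms to homotopy equivalences in~$\calL^*$ \cite[Proposition~3.12]{LMR}.

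The spectral sequence of~\cite{LMR} comes from the double complex of Dress~\cite{Dre}. Its first page is
\begin{equation}\label{eq:E1}
E_1^{p,q}=H^q\Bigl(\bprod_{\tau\in Y_p}C^\bullet_\tau\Bigr),
\end{equation}
and $d_1$ is induced by the alternating sum of the maps $C^\bullet_{\partial_i\tau}\to C^\bullet_\tau$ \cite[Section~4.2]{LMR}. All pages carry the subquotient seminorms. The map $\Phi^{p,q}$ is induced by $[(z_\tau)_\tau]\mapsto([z_\tau])_\tau$.

Let $\Pi$ be the groupoid obtained from $\Delta{\downarrow}Y$ by inverting all morphisms. It is equivalent to the fundamental groupoid of~$Y$ \cite[Theorem~III.1.1]{GJ}, so we may regard a system~$\calU$ on~$Y$ as a functor on~$\Pi$. In these terms,
\[
C^p_b(Y;\calU)=\bprod_{\tau\in Y_p}\calU(\tau),\qquad
(\delta u)(\tau)=\sum_i(-1)^i\,\calU(\partial_i\tau\to\tau)\bigl(u(\partial_i\tau)\bigr).
\]
The system $\calH^q_b(F;\calA)$ is $\tau\mapsto H^q(C^\bullet_\tau)$.

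\section{Identification of the second page}\label{sec:page}

In this section we prove Theorem~\ref{thm:main}. Fix $f$, $\calA$, and~$q$. Let $Z_\tau\subset C^q_\tau$ be the module of cocycles with the supremum seminorm, and let $B_\tau\subset Z_\tau$ be the module of coboundaries \emph{with the filling seminorm}. For $b\in B_\tau$ we have $\|b\|\le(q+1)\fil(b)$.

\subsection{Transport of cochains}
The functor $\tau\mapsto(F_\tau;\calA_\tau)$ extends uniquely to a contravariant functor from~$\Pi$ to the category of objects of~$\calL^*$ and homotopy classes of morphisms. We call this extension the \emph{monodromy}.

\begin{defi}[Transport]
A \emph{transport along} a morphism $\gamma\colon\sigma\to\tau$ of~$\Pi$ is a cochain map $T\colon C_\sigma^\bullet\to C_\tau^\bullet$ induced by a representative $(F_\tau;\calA_\tau)\to(F_\sigma;\calA_\sigma)$ of the monodromy of~$\gamma$.
\end{defi}

Transports exist along every morphism, and a composite of transports is a transport along the composite. The cochain map induced by a morphism of $\Delta{\downarrow}Y$ is a transport along it. Transports increase neither $\|\cdot\|$ nor $\fil$. By~\ref{F:htpy}, two transports $T,T'$ along the same morphism satisfy
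\begin{equation}\label{eq:transport}
\fil(Tz-T'z)\le q\,\|z\|\qquad\text{for all }z\in Z_\sigma.
\end{equation}
It is essential that this bound does not depend on the length of~$\gamma$.

\begin{defi}[Uniformly invariant class]\label{def:uniform}
Let $y\in Y_0$. A class $[z]\in H^q(C_y^\bullet)$ is \emph{uniformly invariant} if $\sup_T\fil(Tz-z)<\infty$, where $T$ ranges over all transports along all elements of $\pi_1(Y,y)$.
\end{defi}

Replacing $z$ by $z+\delta c$ changes the supremum by at most $2\|c\|$. By~\eqref{eq:transport}, it is enough to test one transport for each element of $\pi_1(Y,y)$.

\subsection{Coherent families of cocycles}
We write $t\gamma$ for the target of a morphism~$\gamma$ of~$\Pi$.

\begin{defi}[The systems $\calV^q$ and $\calW^q$]
Let $\tau$ be a simplex of~$Y$. Define $\calW^q(\tau)$ as the module of families $w=(w_\gamma)_\gamma$, indexed by all morphisms of~$\Pi$ with source~$\tau$, such that $w_\gamma\in Z_{t\gamma}$ and
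\[
\|w\|_\calW\coloneqq\max\Bigl\{\sup_\gamma\|w_\gamma\|,\ \frac1{q+1}\sup_{\gamma,\gamma',T}\fil(Tw_\gamma-w_{\gamma'})\Bigr\}<\infty.
\]
Here $T$ ranges over the transports along $\gamma'\gamma^{-1}$. Define $\calV^q(\tau)$ as the module of families $v=(v_\gamma)_\gamma$, with the same index set, such that $v_\gamma\in B_{t\gamma}$ and
\[
\|v\|_\calV\coloneqq(q+1)\sup_\gamma\fil(v_\gamma)<\infty.
\]
A morphism $\alpha\colon\sigma\to\tau$ of~$\Pi$ acts on both kinds of families by $(\alpha_*w)_\gamma\coloneqq w_{\gamma\alpha}$.
\end{defi}

The maps $\alpha_*$ only relabel the indices, so they are isometric and strictly functorial. We have $\calV^0=0$, and $\calV^q\subset\calW^q$ with $\|v\|_\calW\le\|v\|_\calV$.

\begin{lemma}\label{lem:families}
Let $\tau$ be a simplex of~$Y$.
\begin{enumerate}
\item For every $z\in Z_\tau$ there is $w\in\calW^q(\tau)$ with $w_{\id}=z$ and $\|w\|_\calW=\|z\|$.
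\item Every $w\in\calW^q(\tau)$ satisfies $\sup_\gamma\fil(w_\gamma)\le\fil(w_{\id})+(q+1)\|w\|_\calW$.
\item The map $w\mapsto[w_{\id}]$ is a surjection of systems $\calW^q\to\calH^q_b(F;\calA)$ with kernel~$\calV^q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose a transport $T_\gamma$ along each~$\gamma$, with $T_{\id}=\id$, and put $w_\gamma=T_\gamma z$. If $T$ is a transport along $\gamma'\gamma^{-1}$, then $TT_\gamma$ and $T_{\gamma'}$ are both transports along~$\gamma'$. Hence $\fil(Tw_\gamma-w_{\gamma'})\le q\|z\|$ by~\eqref{eq:transport}.

(ii) Write $w_\gamma=T_\gamma w_{\id}-(T_\gamma w_{\id}-w_\gamma)$.

(iii) The map is natural because $(\alpha_*w)_{\id}=w_\alpha$ is cohomologous to $T_\alpha w_{\id}$. It is surjective by~(i), and its kernel is $\calV^q$ by~(ii).
\end{proof}

\begin{prop}\label{prop:rows}
There is a short exact sequence of cochain complexes
\[
0\to C_b^\bullet(Y;\calV^q)\to C_b^\bullet(Y;\calW^q)\xrightarrow{\ e\ }(E_1^{\bullet,q},d_1)\to0,
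\]
and the seminorm of $E_1^{\bullet,q}$ is the quotient seminorm.
\end{prop}
\begin{proof}
For $w\in C^p_b(Y;\calW^q)$, let $e(w)$ be the class of $(w(\tau)_{\id})_{\tau\in Y_p}$ in~\eqref{eq:E1}. This map is seminorm non-increasing. By Lemma~\ref{lem:families}~(i), every bounded family of cocycles has a lift of the same seminorm. Thus $e$ is surjective and induces the seminorm of $E_1^{p,q}$.

We have $e(w)=0$ if and only if $\sup_\tau\fil(w(\tau)_{\id})<\infty$. By Lemma~\ref{lem:families}~(ii), this is equivalent to $w\in C^p_b(Y;\calV^q)$.

For $\tau\in Y_{p+1}$, let $\alpha_i\colon\partial_i\tau\to\tau$ be the face morphisms and $T_i$ the induced cochain maps. Then $d_1e(w)-e(\delta w)$ is represented by the family
\[
\tau\longmapsto\sum_{i=0}^{p+1}(-1)^i\bigl(T_i\,w(\partial_i\tau)_{\id}-w(\partial_i\tau)_{\alpha_i}\bigr).
\]
Each member has filling seminorm at most $(p+2)(q+1)\|w\|_\infty$. So this family is a coboundary in the bounded product, and $e$ is a cochain map.
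\end{proof}

\begin{lemma}\label{lem:banach}
If $\calA$ is Banach (resp.\ dual Banach), then so are $\calV^q$ and~$\calW^q$.
\end{lemma}
\begin{proof}
In the dual case, each $C_\tau^\bullet$ is the dual of an $\ell^1$-chain complex, and we claim that transports are weak-$*$ continuous. If $(g,\theta)$ represents the monodromy of $\gamma\colon\sigma\to\tau$, then $\iota_\sigma\circ(g,\theta)$ and $\iota_\tau$ are homotopic as morphisms to $(X;\calA)$. Indeed, this holds for the morphisms of $\Delta{\downarrow}Y$ and passes to composites and inverses. Hence the components of~$\theta$ are structure maps of~$\calA$. These are adjoint operators, so $(g,\theta)$ induces the adjoint of a map of $\ell^1$-chains.

In both cases, $Z_\tau$ and $B_\tau\cong C_\tau^{q-1}/\ker\delta$ are Banach (resp.\ dual) spaces, and the inclusion $B_\tau\to Z_\tau$ is bounded (resp.\ weak-$*$ continuous). Thus the bounded product $\calV^q(\tau)$ is Banach (resp.\ dual). The module $\calW^q(\tau)$ is isometric to the subspace of
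\[
\bprod_{\gamma}Z_{t\gamma}\ \times\ \bprod_{\gamma,\gamma',T}B_{t\gamma'},
\]
with the norm $\max\{\|w\|,\|u\|/(q+1)\}$, consisting of the pairs $(w,u)$ that satisfy the equations $u_{\gamma,\gamma',T}=Tw_\gamma-w_{\gamma'}$ in $Z_{t\gamma'}$. This subspace is closed (resp.\ weak-$*$ closed). The structure maps of both systems permute coordinates, so they are weak-$*$ continuous in the dual case.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Let $Y$ be a connected Kan complex. Then $H^1_b(Y;\calV^q)=0$. If $\calA$ is Banach or $Y$ is aspherical, then $H^p_b(Y;\calV^q)=0$ for all $p\ge1$.
\end{lemma}
\begin{proof}
For an object $\rho$ of~$\Pi$, the pairs $(\tau\in Y_p,\ \gamma\colon\tau\to\rho)$ are the $p$-simplices of a universal covering $\widetilde Y_\rho$ of~$Y$. Sorting the coordinates by the target of~$\gamma$ gives an isomorphism of complexes
\[
C_b^\bullet(Y;\calV^q)\cong\bprod_{\rho}C_b^\bullet(\widetilde Y_\rho;B_\rho),
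\]
where the coefficients $B_\rho$ are constant. All the $\widetilde Y_\rho$ are isomorphic to one simply connected Kan complex~$K$. It suffices to show that each bounded $p$-cocycle~$c$ on~$K$ has a primitive of seminorm at most $\kappa_p\|c\|$, with $\kappa_p$ independent of~$\rho$.

For $p=1$, choose an edge $e_x$ from a base vertex to each vertex~$x$; then $x\mapsto c(e_x)$ is such a primitive. If $\calA$ is Banach, use \ref{F:amenable} and Lemma~\ref{lem:constant}. If $Y$ is aspherical, then $\id_K$ is homotopic to a constant map, and \ref{F:htpy} gives $\kappa_p=p+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exact sequence is Lemma~\ref{lem:families}~(iii). Part~(i) follows from Proposition~\ref{prop:rows}, part~(ii) is Lemma~\ref{lem:banach}, and part~(iii) follows from (i) and Lemma~\ref{lem:acyclic}.

For~(iv), fix $y\in Y_0$ and let $Q=\pi_1(Y,y)$. Bounded cohomology in degree zero is given by $Q$-invariants. So (i) and Lemma~\ref{lem:acyclic} give $E_2^{0,q}\cong\calW^q(y)^Q/\calV^q(y)^Q$, and $\Phi^{0,q}$ sends $w$ to $[w_{\id}]$. This map is injective by Lemma~\ref{lem:families}~(iii).

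A family $w$ is $Q$-invariant if and only if $w_\gamma$ depends only on~$t\gamma$. In that case $\fil(Tw_{\id}-w_{\id})\le(q+1)\|w\|_\calW$ for all transports along loops, so $[w_{\id}]$ is uniformly invariant. Conversely, let $[z]$ be uniformly invariant. For each object~$\rho$ choose $\beta_\rho\colon y\to\rho$ and a transport $T_\rho$ along it, both being the identity for $\rho=y$. Put $w_\gamma=T_{t\gamma}z$. Given a transport $T$ along $\eta\colon\rho\to\rho'$, choose a transport $T'$ along the loop $\beta_{\rho'}^{-1}\eta\beta_\rho$. Applying \eqref{eq:transport} to $TT_\rho$ and $T_{\rho'}T'$, we obtain
\[
\fil(TT_\rho z-T_{\rho'}z)\le q\|z\|+\fil(T'z-z).
\]
The right-hand side is uniformly bounded. Hence $w\in\calW^q(y)^Q$ and $w_{\id}=z$.
\end{proof}

\begin{rem}\label{rem:recover}
The kernel of the surjection $E_1^{p,q}\to C^p_b(Y;\calH^q_b(F;\calA))$ consists of the $\calV^q$-valued cochains that are bounded for $\|\cdot\|_\calW$, modulo those bounded for $\|\cdot\|_\calV$. It vanishes if $Y_p$ is finite, if $q=0$, or if the complexes $C^\bullet_\tau$ satisfy $\UBC^q$ with a common constant. These observations give the three cases of \cite[Theorem~1.1]{LMR}.
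\end{rem}

\section{The range of the classical formula}\label{sec:classical}

In this section we work over $\R$ and prove Theorem~\ref{thm:dichotomy}. Throughout, $Y$ is a connected simplicial set and $F$ is a connected Kan complex with fundamental group~$G$. By the open mapping theorem, a short exact sequence of Banach systems and bounded natural maps on a connected simplicial set induces a short exact sequence of bounded cochain complexes, with bounded connecting homomorphisms.

\subsection{The comparison property}

\begin{lemma}\label{lem:comparison}
If $\comp\colon H^*_b(Y;\calU)\to H^*(Y;\calU)$ is bijective in all degrees for all dual Banach systems, then the same holds for all seminormed systems.
\end{lemma}
\begin{proof}
Bijectivity in all degrees means that $D(\calU)\coloneqq C^\bullet(Y;\calU)/C_b^\bullet(Y;\calU)$ is acyclic. For a Banach system~$\calU$, the sequence $0\to\calU\to\calU^{**}\to\calU^{**}/\calU\to0$ remains exact under $C^\bullet$ and $C_b^\bullet$, hence under~$D$. Therefore $H^pD(\calU)\cong H^{p-1}D(\calU^{**}/\calU)$. By induction on~$p$, these groups vanish for all Banach systems. For a seminormed system $\calU$ with Hausdorff completion $\widehat\calU$, the map $D(\calU)\to D(\widehat\calU)$ is bijective, because $\calU\to\widehat\calU$ preserves seminorms and has dense image.
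\end{proof}

\begin{prop}\label{prop:sufficient}
If $Y$ has the comparison property, then all $\Phi^{p,q}$ are bijective, for every Kan fibration over~$Y$ and all seminormed coefficients.
\end{prop}
\begin{proof}
Map the sequence of Proposition~\ref{prop:rows} to the exact sequence
\[
0\to C^\bullet(Y;\calV^q)\to C^\bullet(Y;\calW^q)\to C^\bullet(Y;\calH^q_b(F;\calA))\to0.
\]
By Lemma~\ref{lem:comparison} and the five lemma, $\comp\circ\,\Phi^{p,q}$ is bijective. By Lemma~\ref{lem:comparison} again, so is~$\Phi^{p,q}$.
\end{proof}

If a group~$Q$ is not strongly bounded, then symmetrizing an unbounded subadditive function gives an unbounded \emph{length function}: a subadditive $\ell\colon Q\to[0,\infty)$ with $\ell(1)=0$ and $\ell(g^{-1})=\ell(g)$. Every countably infinite group has one, namely the word length in which the $k$-th element of an enumeration has weight~$k$.

\begin{prop}\label{prop:kan}
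Let $Y$ be a connected Kan complex with countable fundamental group~$Q$. Then $Y$ has the comparison property if and only if $Q$ is finite and $H_i(\widetilde Y;\R)=0$ for all $i\ge1$.
\end{prop}
\begin{proof}
Under these two conditions, both theories give the $Q$-invariants in degree zero and vanish in positive degrees, by Corollary~\ref{cor:finite} and the ordinary transfer.

Conversely, $H^i_b(Y;\ell^\infty(Q))=H^i_b(\widetilde Y;\R)=0$ for $i\ge1$ by~\ref{F:amenable}. The comparison property therefore gives $H^i(Y;\ell^\infty(Q))=0$ for $i\ge1$. For a length function~$\ell$, the map $g\mapsto g\ell-\ell$ is a $1$-cocycle with values in $\ell^\infty(Q)$, and $\|g\ell-\ell\|_\infty=\ell(g)$. It must be a coboundary, so $\ell$ is bounded. Hence $Q$ is strongly bounded, and thus finite. Then $H^i(\widetilde Y;\R)=H^i(Y;\ell^\infty(Q))=0$ for $i\ge1$.
\end{proof}

Without countability, the proof still shows that $Q$ is strongly bounded. We do not know whether the nerve of an uncountable group can have the comparison property.

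\subsection{Product fibrations}
We regard a system~$\calA$ on $Y\times F$ as a system of seminormed $G$-modules on~$Y$.

\begin{lemma}\label{lem:product}
For the projection $Y\times F\to Y$ we have $E_1^{p,q}\cong H^q_b(F;C^p_b(Y;\calA))$. The differential $d_1$ is induced by that of $C^\bullet_b(Y;\calA)$, and $\Phi$ is induced by evaluation at the simplices of~$Y$.
\end{lemma}
\begin{proof}
Here $F_\tau=F^{\Delta^p}$. The inclusions of constant maps $F\to F^{\Delta^p}$ are homotopy equivalences in~$\calL^*$, natural in~$\tau$. They induce cochain homotopy equivalences $C_\tau^\bullet\to C_b^\bullet(F;\calA(\tau))$ whose inverses and homotopies are bounded independently of~$\tau$, by~\ref{F:htpy}. Take bounded products in~\eqref{eq:E1}.
\end{proof}

\begin{prop}[Necessity of the uniform boundary condition]\label{prop:sphere}
Let $A$ be a Banach $G$-module, let $p\ge1$, and let $Y=\Sing(S^p)$. For the projection $Y\times F\to Y$ with coefficients pulled back from~$F$, we have $E_2^{p,q}=0$, whereas $H^p_b(Y;H^q_b(F;A))$ is isomorphic to the space of classes of seminorm zero in $H^q_b(F;A)$. Hence $\Phi^{p,q}$ is bijective if and only if $C^\bullet_b(F;A)$ satisfies $\UBC^q$.
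\end{prop}
\begin{proof}
Let $Z$ and $B$ be the Banach spaces of $q$-cocycles and $q$-coboundaries in $C^\bullet_b(F;A)$, the latter with the filling norm. By Lemma~\ref{lem:product}, we have $E_1^{\bullet,q}\cong C_b^\bullet(Y;Z)/C_b^\bullet(Y;B)$. So $E_2^{p,q}=0$ by \ref{F:amenable} and Lemma~\ref{lem:constant}.

Write $H^q_b(F;A)=M_0\oplus M_1$, where $M_0$ is the subspace of seminorm zero and $M_1$ is an algebraic complement. Then $\|m_0+m_1\|=\|m_1\|$, and $M_1$ is isometric to the Banach space $Z/\overline B$. Thus $H^p_b(Y;H^q_b(F;A))=H^p(Y;M_0)\oplus H^p_b(Y;M_1)\cong M_0$. The last assertion follows from~\ref{F:ubc}.
\end{proof}

\begin{rem}
In this example $E_2^{0,q}$ is isometric to $H^q_b(F;A)$, and for $p=2$ every system on~$Y$ is constant. So if $\UBC^q$ fails, there is no seminormed system~$\calU$ on $\Sing(S^2)$ with $E_2^{i,q}\cong H^i_b(Y;\calU)$ as seminormed modules for both $i=0$ and $i=2$. Hence one cannot replace the pair in Theorem~\ref{thm:main}~(i) by a single system.
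\end{rem}

\subsection{Realization of dense inclusions}
For $U=\R$, the following lemma goes back to Johnson and Ringrose~\cite{JR}.

\begin{lemma}\label{lem:l1}
If $G$ is infinite and $U$ is a Banach space, then $H^1_b(G;\ell^1(G,U))=0$, where $G$ acts by left translation.
\end{lemma}
\begin{proof}
Let $c$ be a $1$-cocycle of norm at most~$M$, and put $\xi(x)=-c(x)(x)$. The cocycle identity gives $c(g)=g\xi-\xi$ as functions $G\to U$, so
\begin{equation}\label{eq:l1}
\sum_{x\in G}\|\xi(g^{-1}x)-\xi(x)\|\le M\qquad\text{for all }g\in G.
\end{equation}
If $\psi\colon U\to\R$ is $1$-Lipschitz, then $g\mapsto g(\psi\circ\xi)-\psi\circ\xi$ is a bounded cocycle with values in the Hilbert space $\ell^2(G)$, and hence a coboundary. So $\psi\circ\xi$ is a constant plus an $\ell^2$-function. In particular, it converges along the cofinite filter.

Taking $\psi$ to be a distance function, we see that no two infinite subsets of~$G$ have $\xi$-images at positive distance. Thus $\xi(G)$ is totally bounded and $\xi$ has only one cluster point, so $\xi$ converges to some $u\in U$. Letting $g\to\infty$ in the finite partial sums of~\eqref{eq:l1} gives $\xi-u\in\ell^1(G,U)$. This is a primitive of~$c$.
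\end{proof}

A \emph{dense inclusion} is a natural map $j\colon\calU_0\to\calU_1$ of Banach systems on~$Y$ whose components are bounded and injective and have dense image. We associate to it the cochain map
\[
\varphi_j\colon C_b^\bullet(Y;\calU_1)/jC_b^\bullet(Y;\calU_0)\longrightarrow C^\bullet(Y;\calU_1/j\calU_0).
\]

\begin{prop}\label{prop:realization}
Let $j$ be a dense inclusion and let $G$ be infinite. There is a Banach system~$\calA$ on $Y\times F$ for which $\Phi^{p,1}$ is identified with $H^p(\varphi_j)$ for all~$p$. If $G$ is non-amenable and $j$ is a weak-$*$ continuous map of dual systems, then $\calA$ can be chosen dual Banach.
\end{prop}
\begin{proof}
We construct a surjection $r\colon\calP\to\calP'$ of systems of Banach $G$-modules on~$Y$ and put $\calA=\ker r$. The group $G$ acts trivially on $\calU_0$ and $\calU_1$, and by left translation on functions. For the first assertion, take
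\[
r\colon\ell^1(G,\calU_1)\oplus\calU_0\to\calU_1,\qquad r(u,v)=\sum_{g\in G}u(g)+jv.
\]
For the second, Reiter's criterion gives a finite set $S\subset G$ and $\varepsilon>0$ such that $\sum_{s\in S}\|\xi(\,\cdot\,s^{-1})-\xi\|_1\ge\varepsilon\|\xi\|_1$ for all $\xi\in\ell^1(G)$. Applying this to $\|\xi(\cdot)\|$ gives the same inequality for vector-valued~$\xi$. Take
\begin{equation}\label{eq:dual}
\begin{gathered}
r\colon\ell^\infty(G,\calU_1)^S\oplus\ell^\infty(G,\calU_0)\to\ell^\infty(G,\calU_1),\\
r\bigl((u_s)_s,v\bigr)(g)=\sum_{s\in S}\bigl(u_s(gs)-u_s(g)\bigr)+jv(g).
\end{gathered}
\end{equation}
On the first summand, $r$ is the adjoint of an operator that is bounded below, so it is surjective. It is weak-$*$ continuous, so $\calA$ is dual.

In both cases $(\calP')^G=\calU_1$, and $\calP^G$ is the direct sum of $\calU_0$, on which $r=j$, and a summand on which $r=0$. Moreover, $H^1_b(G;\calP(\tau))=0$. This follows from Lemma~\ref{lem:l1}, the vanishing of bounded homomorphisms to Banach spaces, and the acyclicity of the coinduced modules $\ell^\infty(G,U)$. Since $H^1_b(F;-)=H^1_b(G;-)$ \cite[Corollary~6.1]{LMR} and all $\calP(\tau)$ are isomorphic, \ref{F:ubc} gives $H^1_b(F;C^p_b(Y;\calP))=0$.

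By Lemma~\ref{lem:product}, the connecting homomorphisms now yield isomorphisms
\[
C^\bullet_b(Y;\calU_1)/jC^\bullet_b(Y;\calU_0)\cong E_1^{\bullet,1},\qquad
\calU_1/j\calU_0\cong\calH^1_b(F;\calA),
\]
compatible with the differentials and with evaluation at simplices. The surjection $\calU_1\to\calH^1_b(F;\calA)$ is bounded and has dense kernel, so its target has zero seminorm. Therefore $C^\bullet_b(Y;\calH^1_b(F;\calA))\cong C^\bullet(Y;\calU_1/j\calU_0)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The last assertion is Proposition~\ref{prop:kan}, and (i) clearly implies~(ii).

Assume~(iii). If $Y$ has the comparison property, then (i) follows from Proposition~\ref{prop:sufficient}. Otherwise, $H^q_b(F;\calA)=0$ for all $q\ge1$ by Corollary~\ref{cor:finite} (resp.~\ref{F:amenable}). Then $\UBC^q$ holds by~\ref{F:ubc}, and (i) follows from \cite[Theorem~1.1]{LMR}.

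Assume~(ii), and let $G$ be infinite (resp.\ non-amenable). Let $\calU$ be a dual Banach system on~$Y$, and put $\calU_0=\calU_1=\ell^2(\N,\calU)$. Define $j\colon\calU_0\to\calU_1$ and $j'\colon\calU_0\oplus\calU\to\calU_1$ by
\[
j(v)_k=4^{-k}v_k,\qquad j'(v,u)_k=4^{-k}v_k+2^{-k}u.
\]
If $j'(v,u)=0$, then $v_k=-2^ku$ for all~$k$, which forces $u=0$ and $v=0$. So $j$ and $j'$ are weak-$*$ continuous dense inclusions. By (ii) and Proposition~\ref{prop:realization}, both $\varphi_j$ and $\varphi_{j'}$ are quasi-isomorphisms. The source and target of $\varphi_j$ surject onto those of $\varphi_{j'}$, and the induced map of kernels is the inclusion $C^\bullet_b(Y;\calU)\to C^\bullet(Y;\calU)$. By the five lemma, this is a quasi-isomorphism. By Lemma~\ref{lem:comparison}, $Y$ has the comparison property.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Amenable bases}
Over a base with amenable fundamental group, restriction to the fiber is known to be injective (see \cite[Proposition~6.19]{LMR}). Theorem~\ref{thm:main} identifies its image.

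\begin{cor}\label{cor:amenable}
Let $X\to Y$ be a Kan fibration with fiber~$F$ over a connected Kan complex with amenable fundamental group, and let $\calA$ be dual Banach. Then $E_2^{p,q}=0$ for all $p\ge1$ and all~$q$, and restriction maps $H^q_b(X;\calA)\cong E_2^{0,q}$ bijectively onto the uniformly invariant classes in $H^q_b(F;\calA)$.
\end{cor}
\begin{proof}
The vanishing follows from Theorem~\ref{thm:main}~(ii), (iii) and~\ref{F:amenable}. By naturality with respect to the inclusion of a vertex of~$Y$, the edge homomorphism followed by $\Phi^{0,q}$ is the restriction map. Now apply Theorem~\ref{thm:main}~(iv).
\end{proof}

\subsection{Group extensions}\label{sec:extensions}
An extension $1\to\Lambda\to\Gamma\to Q\to1$ gives a Kan fibration $N(\Gamma)\to N(Q)$ with aspherical base. An element $g\in\Gamma$ defines a homotopy, lying over an edge of $N(Q)$, between the inclusion of $N(\Lambda)$ and its conjugate by~$g$. So the usual action of $\Gamma$ on $C^\bullet_b(\Lambda;A)$ is by transports, and it provides a transport along every loop. Theorem~\ref{thm:main} therefore specializes as follows.

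\begin{cor}[Lyndon--Hochschild--Serre spectral sequence]
For every seminormed $\Gamma$-module~$A$ there are seminormed $Q$-modules $W^q$ surjecting onto $H^q_b(\Lambda;A)$, which are (dual) Banach if $A$ is, such that $E_2^{p,q}\cong H^p_b(Q;W^q)$ for all $p\ge1$. Moreover,
\[
E_2^{0,q}\cong\bigl\{[z]\in H^q_b(\Lambda;A)\bigm|\sup\nolimits_{g\in\Gamma}\fil(gz-z)<\infty\bigr\}.
\]
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Let $Y=N(\Z)$ and $F=N(\Free)$. Let $U=\ell^2(\Z)$ be the regular representation, let $t$ generate~$\Z$, and let $j=1-t\colon U\to U$. This is a weak-$*$ continuous dense inclusion. It is not surjective, since it misses the Dirac functions. Let $A$ be the kernel of~\eqref{eq:dual}, with $\calU_0=\calU_1=U$.

Coinduced modules are acyclic in all positive degrees, and bounded products of them are again coinduced. Hence the proof of Proposition~\ref{prop:realization} gives
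\[
E_1^{\bullet,0}\cong C_b^\bullet(\Z;U^S),\qquad E_1^{\bullet,1}\cong C_b^\bullet(\Z;U)/jC_b^\bullet(\Z;U),\qquad E_1^{\bullet,q}=0\ \text{ for }q\ge2.
\]
By \ref{F:amenable} and $U^\Z=0$, the complex $C_b^\bullet(\Z;U)$ is acyclic in all degrees. So $E_2=0$, and $H^*_b(\Z\times\Free;A)=0$.

On the other hand, $H^q_b(\Free;A)$ is $U^S$ for $q=0$, is $U/jU$ for $q=1$, and vanishes for $q\ge2$. The non-zero module $U/jU$ has trivial $\Z$-action and zero seminorm. Thus $H^p_b(\Z;U/jU)=H^p(\Z;U/jU)$, which is non-zero exactly for $p\in\{0,1\}$. These two entries can neither support nor receive a non-zero differential~$d_r$ with $r\ge2$.
\end{proof}

\subsection{The zeroth column}\label{sec:column}
Let $G=\Free$ and let $Q$ be any group. The kernel~$\Lambda$ of $G*Q\to Q$ is the free product of the groups $G_x=xGx^{-1}$ for $x\in Q$, each of which we identify with~$G$. Conjugation by $g\in Q$ maps $G_x$ identically to~$G_{gx}$. We use invariant homogeneous real cochains. Alternation is a norm non-increasing cochain projection onto the alternating subcomplex $C^\bullet_{b,\mathrm{alt}}$, which computes bounded cohomology isometrically~\cite{Fri}. We recall a construction from~\cite{BBFIPP}.

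\begin{lemma}\label{lem:theta}
For $n\ge2$ there are norm non-increasing linear maps
\[
\Theta\colon\bprod_{x\in Q}C^n_{b,\mathrm{alt}}(G;\R)\to C^n_b(\Lambda;\R)
\]
that commute with~$\delta$ and satisfy $\Theta(c)|_{G_x}=c_x$ and $g^*\Theta(c)=\Theta((c_{gx})_x)$ for $g\in Q$.
\end{lemma}
\begin{proof}
Consider the tree with vertex set $\Lambda\sqcup\coprod_x\Lambda/G_x$ in which each coset is joined to its elements. For a coset $v=\lambda G_x$, let $\pi_v\colon\Lambda\to v$ send an element to the neighbor of~$v$ in its direction. Translating $c_x$ by $\lambda$ gives a function $c_v$ on $v^{n+1}$, independent of the choice of~$\lambda$. Put
\[
\Theta(c)(\lambda_0,\dots,\lambda_n)=\sum_vc_v(\pi_v\lambda_0,\dots,\pi_v\lambda_n).
\]
As $c_v$ is alternating, a term can be non-zero only if $\pi_v\lambda_0,\pi_v\lambda_1,\pi_v\lambda_2$ are distinct. In that case $v$ is the median of $\lambda_0,\lambda_1,\lambda_2$. So there is at most one non-zero term, and if all $\lambda_i$ lie in~$G_x$ it can only be the term $v=G_x$. This gives the norm bound and the restriction formula. Invariance under~$\Lambda$ and compatibility with $\delta$ and $g^*$ hold term by term.
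\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:column}]
Assume~(i), and let $[z]\in H^q_b(F;\calA)$ be $Q$-invariant. Choose a transport $T_g$ along each $g\in Q$. The function $g\mapsto\fil(T_gz-z)+q\|z\|$ is finite, and it is subadditive by~\eqref{eq:transport}. Hence it is bounded, so $[z]$ is uniformly invariant. Now (ii) follows from Theorem~\ref{thm:main}~(iv). Clearly (ii) implies~(iii).

Suppose that (i) fails, and let $\ell$ be an unbounded length function on~$Q$. By Soma's theorem~\cite{Som98}, $H^3_b(G;\R)$ is not Hausdorff. So there are $\beta_k\in C^2_{b,\mathrm{alt}}(G;\R)$, $k\ge1$, with $\|\delta\beta_k\|\le1$ and $\fil(\delta\beta_k)\ge k$. Choose $r_k\in\ell(Q)$ such that the intervals $[r_k-\|\beta_k\|,r_k+\|\beta_k\|]$ are pairwise disjoint and do not contain~$0$. The path
\[
\beta(r)=\sum_k\max\Bigl\{0,\,1-\frac{|r-r_k|}{\|\beta_k\|}\Bigr\}\,\beta_k
\]
is $1$-Lipschitz, and it satisfies $\beta(0)=0$, $\beta(r_k)=\beta_k$, and $\|\delta\beta(r)\|\le1$. Put $c_x=\delta\beta(\ell(x))$ and $z=\Theta(c)$. For $g\in Q$ we have $|\ell(gx)-\ell(x)|\le\ell(g)$. Hence the family $b_x=\beta(\ell(gx))-\beta(\ell(x))$ is bounded, and $g^*z-z=\delta\Theta(b)$. So $[z]\in H^3_b(\Lambda;\R)$ is $Q$-invariant.

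If $\ell(g)=r_k$, then $g^*z-z$ restricts to $\delta\beta_k$ on~$G_1$, so $\fil(g^*z-z)\ge k$. Thus $[z]$ is not uniformly invariant, and (iii) fails by Theorem~\ref{thm:main}~(iv).
\end{proof}

\subsection{Hyperbolic manifolds fibering over the circle}\label{sec:hyperbolic}

\begin{thm}\label{thm:hyperbolic}
Let $M$ be an oriented closed hyperbolic $3$-manifold that fibers over the circle with connected fiber~$\Sigma$ and monodromy~$\phi$. Then the cokernel of the restriction map
\[
E_2^{0,3}\cong H^3_b(M;\R)\to H^3_b(\Sigma;\R)^\phi
\]
has uncountable dimension.
\end{thm}
\begin{proof}
The identification with $E_2^{0,3}$ is Corollary~\ref{cor:amenable}. We replace $\Sigma$ by the homotopy equivalent infinite cyclic covering $\widehat M$, and $\phi$ by a generating deck transformation. Let $h\colon\widehat M\to\R$ be a smooth lift of the bundle projection, with $h\circ\phi=h+1$. Since $[\Sigma]\ne0$ in $H_2(M;\R)$, there is a closed $2$-form on~$M$ with integral~$1$ over~$\Sigma$; let $\mu$ be its lift. The forms $\mu$ and $dh$ are $\phi$-invariant, hence bounded.

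For a form $\eta$ on $\widehat M$, let $I(\eta)$ be the singular cochain that integrates $\eta$ over straightened simplices. Then $\delta I=Id$ and $I\phi^*=\phi^*I$. Moreover, $I$ sends bounded forms of degrees $2$ and~$3$ to bounded cochains, because straight triangles and tetrahedra have bounded volume. Fix a real cycle~$s$ representing $[\Sigma]$, so that $I(\mu)(s)=1$.

Let $u\colon\R\to\R$ be smooth with $u'(r)\to0$ as $|r|\to\infty$. Then
\[
z_u\coloneqq\delta I\bigl(u(h)\mu\bigr)=I\bigl(u'(h)\,dh\wedge\mu\bigr)
\]
is a bounded cocycle. For $n\ge1$, the function $u_n(r)=u(r+n)-u(r)$ is bounded and tends to~$0$ at infinity. Since
\[
(\phi^n)^*z_u-z_u=\delta I\bigl(u_n(h)\mu\bigr),
\]
the class $[z_u]$ is $\phi$-invariant.

Suppose that $[z_u]$ comes from~$M$. Then $z_u-\delta c$ is a $\phi$-invariant cochain for some bounded~$c$. Put $b_n=(\phi^n)^*c-c$. The cochain $I(u_n(h)\mu)-b_n$ is a cocycle, so it takes the same value on all the homologous cycles $\phi^k_*s$. As $k\to\infty$, we have $I(u_n(h)\mu)(\phi^k_*s)=I(u_n(h+k)\mu)(s)\to0$. Consequently,
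\[
\bigl|I(u_n(h)\mu)(s)\bigr|\le2\|b_n\|\,\|s\|_1\le4\|c\|\,\|s\|_1.
\]
As $u$ is Lipschitz, $u_n(h)-u(n)$ is bounded on the support of the straightening of~$s$, uniformly in~$n$. Hence $I(u_n(h)\mu)(s)=u(n)+O(1)$, and $u$ is bounded on~$\N$.

No non-trivial linear combination of the functions $r\mapsto(1+r^2)^{a/2}$, $0<a<1$, is bounded on~$\N$. The corresponding classes are therefore linearly independent in the cokernel.
\end{proof}

\end{document}
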